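# The sharp aperture for free-boundary minimizers through the vertex of a cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge3$ we determine exactly which convex circular cones in $\mathbb R^{n+1}$ have an area-minimizing free-boundary axial hyperplane. The hyperplane is minimizing if and only if it is stable, including at the critical aperture. This strictly enlarges the range obtained by Vianello for $n\ge4$, and proves the case $n=3$ conjectured by Leonardi and Vianello. We also prove a sharp vertex-skipping theorem in these dimensions: if a smooth convex cone is at least as curved as the critical circular cone, then no minimizer passes through its vertex, unless it is the critical cone itself. Finally, we show that vertex skipping fails for convex polyhedral cones in $\mathbb R^4$.

## 1. Introduction

Write points of $\mathbb R^{n+1}$ as $X=(x,t)\in\mathbb R^n\times\mathbb R$. For $\lambda>0$ put
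$$\Omega_\lambda=\{t>\lambda|x|\},\qquad E=\{x_1>0\},\qquad H_\lambda=\{x_1=0\}\cap\Omega_\lambda .$$
The opening angle $\alpha$ of $\Omega_\lambda$ satisfies $\cot(\alpha/2)=\lambda$. Perimeter is denoted by $P$, and all competitors have locally finite perimeter.

A set $C$ is a *minimizer* in an open set $U$ if $P(C;U\cap B_r)\le P(F;U\cap B_r)$ whenever $C\triangle F\Subset B_r$. Following [LV1], $C$ is an *almost-minimizer* in $U$ if, for every $X\in\overline U$ and all small $r$,
$$P(C;U\cap B_r(X))\le P(F;U\cap B_r(X))+\psi(X,r)\,|C\triangle F|^{n/(n+1)}$$
whenever $C\triangle F\Subset B_r(X)$, where $\psi(X,r)\to0$ as $r\to0$. We say that $C$ *passes through* $0$ if $P(C;U\cap B_r)>0$ for all $r>0$.

The hyperplane $H_\lambda$ is *stable* if
$$\int_{H_\lambda}|\nabla u|^2\ \ge\ \lambda\int_{\partial H_\lambda}\frac{u^2}{|X|}$$
for all Lipschitz $u$ with compact support in $\overline{H_\lambda}\setminus\{0\}$. For $n\ge3$ the origin has zero capacity, so one may equally allow it in the support.

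### Previous results

- Leonardi and Vianello [LV1] proved that an almost-minimizer in a convex domain of $\mathbb R^3$ never passes through a vertex.
- In [LV2] they proved that $H_\lambda$ is stable when $n\ge3$ and $\lambda(1+\lambda)^2\le 2\Gamma(\frac n4)^2/\Gamma(\frac{n-2}4)^2$. Both papers leave minimality for $n=3$ and small $\lambda$ as an open problem, with a conjectured positive answer.
- The best known minimality result is due to Vianello [V], who built on calibrations of Lawlor [L] and Morgan [Mo]. It says that $E$ is a minimizer in $\Omega_\lambda$ if
$$n\ge4\qquad\text{and}\qquad 0<\lambda\le\bar\lambda(n):=\frac{n-3}{2\sqrt{n-2}} .$$

### New results

Throughout, $n\ge3$, $\gamma=\frac{n-2}2$ and $m=n-1=2\gamma+1$. Let
$$G(z)={}_2F_1\Big(\gamma,\gamma;\gamma+\tfrac12;\tfrac{1-z}2\Big).$$
We show in Section 2 that the equation $(1-z^2)G'(z)+zG(z)=0$ has exactly one root $z_n\in(0,1)$. Define
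$$\lambda_n=\frac{z_n}{\sqrt{1-z_n^2}} .$$

**Theorem 1.** *Let $n\ge3$ and $\lambda>0$. The following are equivalent:*

(a) *$\lambda\le\lambda_n$;*

(b) *$E$ is a minimizer in $\Omega_\lambda$;*

(c) *$H_\lambda$ is stable;*

(d) *some almost-minimizer in $\Omega_\lambda$ passes through the vertex.*

*When they hold, every $F$ with $E\triangle F\Subset B_r$ satisfies*
$$P(F;\Omega_\lambda\cap B_r)-P(E;\Omega_\lambda\cap B_r)\ \ge\ \frac13\int_{(E\triangle F)\cap\Omega_\lambda}\frac{|x_1|^3}{|X|^4}\,dX. \tag{1}$$
*Moreover, for every $n\ge 3$,*
$$\frac{n-3}{2\sqrt{n-2}}<\lambda_n<\frac{n-2}{2\sqrt n}. \tag{2}$$

So the range in [V] is strictly enlarged in every dimension, the case $n=3$ is included, and no further enlargement is possible. Inequality (1) also gives uniqueness among compact perturbations.

For orientation, $\lambda_3\approx0.193$, which is an opening angle of about $158^\circ$. For $n=4$ one has $G(\cos\phi)=\phi/\sin\phi$, so $\lambda_4=\cot\phi$ where $\tan\phi=2\phi$. This gives $\lambda_4\approx0.429$, while $\bar\lambda(4)\approx0.354$. No numerical computation is used in the proofs.

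The implication (d)⇒(a) concerns all minimizers, not only flat ones. It is a special case of the next theorem, which assumes no symmetry.

**Theorem 2 (sharp vertex skipping).** *Let $n\ge3$, let $U\subset\mathbb R^{n+1}$ be open and convex with $0\in\partial U$, and let $\Omega$ be the tangent cone of $U$ at $0$. Suppose that $K=\overline\Omega\cap\mathbb S^n$ has smooth boundary and that all principal curvatures of $\partial K$ in $\mathbb S^n$ are at least $\lambda_n$. If some almost-minimizer in $U$ passes through $0$, then $\Omega$ is a rotation of $\Omega_{\lambda_n}$.*

*In $\Omega_{\lambda_n}$, every minimizing cone with nonzero relative perimeter is a half of $\Omega_{\lambda_n}$ cut out by an axial hyperplane.*

By Theorem 1, the constant $\lambda_n$ cannot be lowered, and the exceptional case does occur.

Our method also gives polyhedral examples.

**Theorem 3.** *Let $n\ge3$, and let $\lambda>0$ satisfy $\lambda\sqrt{n+\lambda^2}\le\frac{(n-2)^2}{4(n-1)}$. Then $E$ is a minimizer in the polyhedral cone $\{t>\lambda\max_i|x_i|\}$. In particular this holds in $\mathbb R^4$ for $\lambda\le\frac1{16}$.*

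### Methods

Minimality is proved with a subcalibration, in the sense of De Philippis and Paolini [DP]. Keeping the divergence term to obtain a deficit estimate is an idea of De Philippis and Maggi [DM]. The linear equivalence (a)⇔(c) is a sharp Hardy–Kato inequality in a cone. Such inequalities and their hypergeometric extremals are known; see [AFMTV].

There are two new ingredients. The first is an explicit field whose divergence has the required sign globally, at the critical aperture as well. The second is a subsolution of the Jacobi equation on an arbitrary minimal cone.

## 2. The threshold

In this section we write $G_\gamma$ when we need to vary the parameter $\gamma>0$. The hypergeometric series defines an analytic function for $|z-1|<2$. It satisfies
$$(1-z^2)G''-mzG'-\gamma^2G=0,\qquad G_\gamma'=-\frac{\gamma^2}{2\gamma+1}\,G_{\gamma+1}. \tag{3}$$
All its coefficients as a series in $1-z$ are positive. Hence on $(-1,1]$,
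$$G>0,\qquad G'<0,\qquad G''>0,\qquad G'''<0 .$$
Put
$$p=p_\gamma=-\frac{G'}{G}>0,\qquad \beta(z)=z-(1-z^2)p(z).$$
Since $G''/G=p^2-p'$, equation (3) becomes
$$(1-z^2)(p^2-p')=\gamma^2-mzp. \tag{4}$$

**Lemma 4.** *For every $\gamma>0$, with $m=2\gamma+1$, the following hold on $[0,1]$:*
$$zp\le\frac{\gamma^2}{m}\le p,\qquad p'<0,\qquad\beta'>0 .$$

*Proof.* The left side of (4) equals $(1-z^2)G''/G\ge0$. So $zp\le\gamma^2/m$, with equality at $z=1$. Differentiating (4) gives
$$(1-z^2)p''=\big((m+2)z+2(1-z^2)p\big)p'+p\,(m-2zp).$$
The last term is positive, because $2zp\le2\gamma^2/m<m$. Setting $z=1$ shows that $p'(1)<0$.

Suppose $p'$ vanishes somewhere in $[0,1)$. At its largest zero we would have $p''\le0$, whereas the identity gives $p''>0$. Thus $p'<0$ on $[0,1]$, and $p\ge p(1)=\gamma^2/m$. Finally, $\beta'=1+2zp-(1-z^2)p'>0$. ∎

Since $\beta(0)<0<\beta(1)$, the function $\beta$ has a unique zero in $(0,1)$, and this zero is $z_n$. For $z\in[0,1]$ we therefore have
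$$\beta(z)\le0\iff z\le z_n,\qquad \sqrt{1-z_n^2}\;p(z_n)=\lambda_n,\qquad z_np(z_n)=\lambda_n^2. \tag{5}$$

**Proof of (2).** By (3), $p_\gamma p_{\gamma+1}=G_\gamma''/G_\gamma=p_\gamma^2-p_\gamma'$. Lemma 4 then gives $p_{\gamma+1}>p_\gamma$.

Let $\ell=\lambda_n^2$ and $y_j=z_np_{\gamma+j}(z_n)$, so that $\ell=y_0<y_1<y_2$. Equation (4) at $z_n$, for the parameters $\gamma$ and $\gamma+1$, reads
$$m\ell+y_1=\gamma^2,\qquad y_1\Big(m+2+\frac{y_2}{\ell}\Big)=(\gamma+1)^2 .$$
The first identity and $y_1>\ell$ give $n\ell<\gamma^2$. This is the upper bound in (2).

The two identities and $y_2>y_1$ give
$$(\gamma^2-m\ell)\Big(2+\frac{\gamma^2}{\ell}\Big)<(\gamma+1)^2 .$$
With $k=n-2$, this says that $h(4\ell)<0$, where
$$h(q)=\frac{k^4}{q}-k^3-2(k+1)(q+2).$$
The function $h$ is decreasing on $(0,\infty)$, and for $k\ge2$
$$h\Big(\frac{(k-1)^2}{k}\Big)=\frac{k^4+2k-2}{k(k-1)^2}>0 .$$
Hence $4\ell>(k-1)^2/k$, which is the lower bound. For $k=1$ the lower bound only says that $\lambda_3>0$. ∎

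## 3. The subcalibration

For $X\ne0$ with $t\ge0$, set
$$R=|X|,\qquad \omega=\frac XR,\qquad \sigma=\frac{x_1}R,\qquad z=\frac tR,\qquad \tau=e_t-z\omega,$$
where $e_t$ is the last coordinate vector. Define
$$N=e_1+\sigma\big(\gamma\,\omega+p(z)\,\tau\big),\qquad Z=\frac N{|N|}.$$
The field $N$ is a positive multiple of the gradient of $x_1/\big(R^{-\gamma}G(z)\big)$. The denominator of this function restricts to a positive Jacobi field on $H_{\lambda_n}$.

**Lemma 5.** *The unit field $Z$ is smooth on $\{t\ge0\}\setminus\{0\}$ and equals $e_1$ where $x_1=0$. It satisfies $|\operatorname{div}Z|\le c(n)/R$ and*
$$\operatorname{sgn}(x_1)\operatorname{div}Z\ \ge\ \frac{|x_1|^3}{3R^4}. \tag{6}$$

*Proof.* We use the elementary identities
$$R\nabla\sigma=e_1-\sigma\omega,\qquad R\nabla z=\tau,\qquad R\operatorname{div}\omega=n,\qquad R\operatorname{div}\tau=-nz,$$
$$\omega\cdot\tau=0,\qquad |\tau|^2=1-z^2,\qquad e_1\cdot\omega=\sigma,\qquad e_1\cdot\tau=-z\sigma .$$
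Put
$$b(z)=\gamma^2+2\gamma-2zp+(1-z^2)p^2 .$$
Then
$$|N|^2=1+\sigma^2b,\qquad R\,N\cdot\nabla\sigma=1-\sigma^2(1+zp),\qquad R\,N\cdot\nabla z=-\sigma\beta .$$
By (4) and $n=2\gamma+2$,
$$R\operatorname{div}N=\sigma\big(n\gamma+(1-z^2)p'-(n+1)zp\big)=\sigma b .$$

Lemma 4 gives $2zp\le 2\gamma^2/m\le\gamma^2$, so $b\ge2\gamma\ge1$. In particular $|N|\ge1$ and $Z$ is smooth. Clearly $Z=e_1$ where $x_1=0$. The bound on $|\operatorname{div}Z|$ follows because $Z$ is homogeneous of degree zero.

Next,
$$\begin{aligned}R|N|^3\operatorname{div}Z&=|N|^2R\operatorname{div}N-\tfrac12R\,N\cdot\nabla(\sigma^2b)\\&=(1+\sigma^2b)\,\sigma b-\sigma b\,\big(1-\sigma^2(1+zp)\big)+\tfrac12\sigma^3\beta b'\\&=\sigma^3\big(b^2+(1+zp)b+\tfrac12\beta b'\big).\end{aligned}$$
Differentiating the definition of $b$ gives $\frac12b'=-p(1+zp)-\beta p'$. Therefore
$$R|N|^3\operatorname{div}Z=\sigma^3\Big(b^2+(1+zp)(b-\beta p)-\beta^2p'\Big). \tag{7}$$

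By Lemma 4, $-\beta^2p'\ge0$. Also $zp\le\gamma^2/m<\gamma/2$, so
$$b-\beta p=\gamma^2+2\gamma-3zp+2(1-z^2)p^2>0 .$$
The bracket in (7) is thus at least $b^2$. Since $|N|^2\le1+b\le2b$, we have $b^2/|N|^3\ge2^{-3/2}>\frac13$. This proves (6). ∎

**Proposition 6.** *Let $\varphi:\mathbb R^n\to[0,\infty)$ be Lipschitz and positively $1$-homogeneous, and let $\Omega=\{t>\varphi(x)\}$. Suppose that for almost every $x$,*
$$x_1\,\partial_1\varphi(x)\ \le\ \frac{x_1^2\,p(z)}{R}, \tag{8}$$
*where $R$ and $z$ are evaluated at $(x,\varphi(x))$. Then (1) holds with $\Omega$ in place of $\Omega_\lambda$. In particular, $E$ is a minimizer in $\Omega$.*

*Proof.* The outer unit normal $\mathbf n$ of $\Omega$ is almost everywhere a positive multiple of $(\nabla\varphi,-1)$. By homogeneity it is orthogonal to $\omega$. Hence $N\cdot(\nabla\varphi,-1)=\partial_1\varphi-\sigma p$, and (8) says that
$$x_1\,Z\cdot\mathbf n\le0\qquad\text{a.e. on }\partial\Omega .$$

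Let $E\triangle F\Subset B_r$, and set $u=\mathbf 1_E-\mathbf 1_F\in BV(\Omega)$. Then $u=\operatorname{sgn}(x_1)\mathbf 1_{E\triangle F}$ almost everywhere, so the trace $u^*$ on $\partial\Omega$ satisfies $x_1u^*\ge0$. The set $\partial\Omega\cap\{x_1=0\}$ is $\mathcal H^n$-null. It follows that $u^*Z\cdot\mathbf n\le0$ a.e. on $\partial\Omega$.

The Gauss–Green formula for $BV$ functions on Lipschitz domains gives
$$\int_\Omega u\operatorname{div}Z\,dX=-\int_\Omega Z\cdot dDu+\int_{\partial\Omega}u^*Z\cdot\mathbf n\,d\mathcal H^n\ \le\ -\int_\Omega Z\cdot dDu .$$
To justify this at the origin, multiply $Z$ by a cutoff which vanishes on $B_\varepsilon$, equals $1$ outside $B_{2\varepsilon}$, and has gradient $O(1/\varepsilon)$. The extra term is $O(\varepsilon^n)$, and the other terms converge by dominated convergence.

Since $|Z|=1$, and $Z$ equals the inner normal $e_1$ of $E$ on $\partial E$,
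$$-\int_\Omega Z\cdot dDu=\int_{\Omega\cap B_r}Z\cdot dD\mathbf 1_F-\int_{\Omega\cap B_r}Z\cdot dD\mathbf 1_E\ \le\ P(F;\Omega\cap B_r)-P(E;\Omega\cap B_r).$$
Now apply (6). ∎

**Proof of (a)⇒(b) and of (1).** Take $\varphi=\lambda|x|$. On $\partial\Omega_\lambda$ we have $z=z_0:=\lambda/\sqrt{1+\lambda^2}$ and $|x|=R\sqrt{1-z_0^2}$. Thus
$$x_1\partial_1\varphi-\frac{x_1^2\,p(z_0)}R=\frac{x_1^2}{R}\cdot\frac{\beta(z_0)}{1-z_0^2}.$$
By (5), this is nonpositive when $\lambda\le\lambda_n$. Proposition 6 applies. ∎

**Proof of Theorem 3.** Take $\varphi=\lambda\max_i|x_i|$. For almost every $x$ the maximum is attained at a single index. If that index is not $1$, then $\partial_1\varphi=0$ and (8) holds. If it is $1$, then $R\le|x_1|\sqrt{n+\lambda^2}$, and Lemma 4 gives
$$\frac{x_1^2\,p(z)}{R}\ \ge\ \frac{\gamma^2}{m}\,\frac{|x_1|}{\sqrt{n+\lambda^2}}\ \ge\ \lambda|x_1|=x_1\partial_1\varphi .$$
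Again Proposition 6 applies. ∎

**Remark.** Let $W\subset\mathbb R^4$ be one of the cones in Theorem 3. By slicing, $\{x_1>0\}$ is a minimizer in $W\times\mathbb R^{n-3}\subset\mathbb R^{n+1}$. Its interface contains the edge $\{0\}\times\mathbb R^{n-3}$.

Edelen and Li [EL] call a point of this edge regular if the interface is locally a graph over a hyperplane whose normal is parallel to the edge. That fails here at every point of the edge. So the bound $n-3$ for the dimension of the boundary singular set in polyhedral domains, noted in [V] as a consequence of [EL] and [LV1], is attained.

## 4. Proof of Theorem 2

### 4.1 Results quoted from the literature

**(B) Blow-up** [LV1, Section 2 and Proposition 3.1; these parts hold in every dimension]. If an almost-minimizer in a convex open set passes through the boundary point $0$, then the tangent cone $\Omega$ at $0$ contains a cone $C$ which is a minimizer in $\Omega$. By the volume density estimates proved there, both $C$ and $\Omega\setminus C$ have positive measure.

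**(R) Regularity** [G1, G2], together with the interior theory [Ma]. Let $C$ be a minimizer in $\Omega\subset\mathbb R^{n+1}$ and let $M=\overline{\partial^*C\cap\Omega}$. Away from the singular points of $\partial\Omega$, and outside a relatively closed set of Hausdorff dimension at most $n-7$, the set $M$ is a smooth embedded minimal hypersurface with boundary $M\cap\partial\Omega$. It meets $\partial\Omega$ orthogonally. The exceptional set is empty if $n<7$.

**(Bl) Blaschke's rolling theorem in the sphere** (see [D] or [DT, Theorem 2.2]). Let $K\subset\mathbb S^n$ be a smooth convex body whose principal curvatures are at least $\lambda>0$. Then for each $\omega\in\partial K$ there is a closed cap containing $K$ whose boundary has curvature $\lambda$ and passes through $\omega$.

### 4.2 Stability of the link

Let $\Omega$ and $K$ be as in Theorem 2. Let $C$ be a minimizing cone in $\Omega$ with nonzero relative perimeter. By (B), it suffices to show that $K$ is a cap of boundary curvature $\lambda_n$ and that $M=\overline{\partial^*C\cap\Omega}$ is an axial hyperplane section.

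By (R), we can write $M\cap\mathbb S^n$ as a disjoint union $\Sigma\cup\mathcal S$. Here $\mathcal S$ is compact with $\mathcal H^{m-2}(\mathcal S)=0$, and $\Sigma$ is a nonempty smooth $m$-dimensional minimal hypersurface of $\mathbb S^n$. We include in $\Sigma$ its boundary $\partial\Sigma=\Sigma\cap\partial K$.

Let $\nu$ be the unit normal of $\Sigma$ pointing into $C$, and let $A$ be its shape operator. Let $\eta$ be the outer unit normal of $K$ and $\mathrm{II}$ the second fundamental form of $\partial K$, so that $\mathrm{II}\ge\lambda_n$. Along $\partial\Sigma$, the vector $\eta$ is the outer conormal of $\Sigma$. From now on, $\nabla$ and $\Delta$ are taken on $\Sigma$.

The second variation formula (see [RV]) gives
$$\int_M\big(|\nabla^Mu|^2-|A_M|^2u^2\big)\ \ge\ \int_{\partial M}\frac{\mathrm{II}(\nu,\nu)}{R}\,u^2$$
for Lipschitz $u$ compactly supported in the regular part of $M\setminus\{0\}$. Insert $u=R^{-\gamma}\xi(\varepsilon\log R)\,v(\omega)$ with $0\ne\xi\in C_c^\infty(\mathbb R)$, multiply by $\varepsilon$, and let $\varepsilon\to0$. We obtain
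$$Q(v):=\int_\Sigma\Big(|\nabla v|^2+(\gamma^2-|A|^2)v^2\Big)-\int_{\partial\Sigma}\mathrm{II}(\nu,\nu)\,v^2\ \ge0 \tag{9}$$
for all Lipschitz $v$ with compact support in $\Sigma$. The support may meet $\partial\Sigma$.

There are compactly supported Lipschitz functions $\chi_j:\Sigma\to[0,1]$ such that
$$\chi_j\to1\ \text{ pointwise},\qquad\int_\Sigma|\nabla\chi_j|^2\to0. \tag{10}$$
If $\mathcal S=\emptyset$, take $\chi_j=1$. Otherwise, comparing $C$ with $C\setminus B_r(X)$ gives $\mathcal H^n(M\cap B_r(X))\le cr^n$. Since $M$ is a cone, $\mathcal H^m(\Sigma\cap B_r(\omega))\le c'r^m$ for small $r$. Cover $\mathcal S$ by finitely many balls centred on $\mathcal S$, with radii $r_i<1/j$ and $\sum r_i^{m-2}<1/j$. Let $\chi_j$ be the minimum of the usual cutoffs which vanish on these balls and equal $1$ outside their doubles. Then $\int|\nabla\chi_j|^2\le c''/j$.

### 4.3 A family of subsolutions

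For $a\in\mathbb S^n$ let $D_a=\{\omega\in\mathbb S^n:\omega\cdot a\ge z_n\}$. This cap has boundary curvature $\lambda_n$. The set
$$\mathcal A=\{a\in\mathbb S^n:K\subset D_a\}$$
is compact. By (Bl), for each $\omega\in\partial K$ there is an $a\in\mathcal A$ with $\omega\cdot a=z_n$. The boundaries of $K$ and $D_a$ are then tangent at $\omega$. So this $a$ is unique and equals
$$a(\omega)=z_n\omega-\sqrt{1-z_n^2}\;\eta(\omega). \tag{11}$$

For $a\in\mathcal A$, consider on $\Sigma$ the functions $z=\omega\cdot a\in[z_n,1]$ and $\zeta=\nu\cdot a$. Define
$$f_a=G(z)-\kappa\zeta^2,\qquad \kappa=\frac{G''(z_n)}{\gamma^2},\qquad L=\Delta+|A|^2-\gamma^2 .$$

**Lemma 7.** *There is $\delta=\delta(n)>0$ such that, for every $a\in\mathcal A$,*
$$\delta\le f_a\le G(z_n)\qquad\text{and}\qquad Lf_a\ge\delta|A|^2\qquad\text{on }\Sigma.$$
*Moreover, $f_a=G(z_n)$ exactly at the points where $z=z_n$ and $\zeta=0$.*

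*Proof.* The upper bound and its equality case hold because $G$ is strictly decreasing and $\kappa>0$.

We claim that for some $\delta>0$,
$$G(z)-\frac{2(m-1)}m\,\kappa\,(1-z^2)\ \ge\ \delta\qquad\text{on }[z_n,1]. \tag{12}$$
The derivative of $(1-z^2)/G$ is $-(z+\beta)/G$, which is negative on $[z_n,1]$. By compactness, it therefore suffices to check that the left side of (12) is positive at $z_n$.

By (3) and (5), $(1-z_n^2)G''(z_n)=(\gamma^2-m\lambda_n^2)G(z_n)$. With $k=n-2$, the lower bound in (2) gives
$$\frac{2(m-1)}m\cdot\frac{\kappa(1-z_n^2)}{G(z_n)}=\frac{2k}{k+1}\Big(1-\frac{4(k+1)\lambda_n^2}{k^2}\Big)<\frac{2(k^2+k-1)}{k^2(k+1)}\le1 .$$
Here the last fraction equals $1$ for $k=1$ and is less than $2/k$ for $k\ge2$. This proves (12). Since $\zeta^2\le1-z^2$ and $2(m-1)/m\ge1$, it follows that $f_a\ge\delta$.

On a minimal hypersurface of the sphere one has the standard identities
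$$\Delta z=-mz,\qquad\Delta\zeta=-|A|^2\zeta,\qquad|\nabla z|^2=1-z^2-\zeta^2,\qquad\nabla\zeta=-A\nabla z .$$
Because $A$ is trace-free, $|\nabla\zeta|^2\le\frac{m-1}m|A|^2(1-z^2)$. Using (3), we find
$$L\big(G(z)\big)=|A|^2G(z)-G''(z)\zeta^2,\qquad L(\zeta^2)=2|\nabla\zeta|^2-(|A|^2+\gamma^2)\zeta^2. \tag{13}$$
Hence
$$Lf_a=\big(G''(z_n)-G''(z)\big)\zeta^2+|A|^2\big(G(z)+\kappa\zeta^2\big)-2\kappa|\nabla\zeta|^2 .$$
The first term is nonnegative because $G''$ is decreasing. By (12), the sum of the other two is at least $\delta|A|^2$. ∎

### 4.4 The upper envelope

Set $f=\max_{a\in\mathcal A}f_a$. This function is locally Lipschitz on $\Sigma$, up to the boundary, and $\delta\le f\le G(z_n)$.

A maximum of finitely many subsolutions of $L$ is a weak subsolution, and $f$ is a locally uniform limit of such maxima. So the distribution $\mu=Lf$ is a nonnegative Radon measure on $\Sigma^\circ=\Sigma\setminus\partial\Sigma$.

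**Lemma 8.** *We have $f=G(z_n)$ on $\partial\Sigma$. For every nonnegative Lipschitz function $w$ with compact support in $\Sigma$,*
$$\int_\Sigma\Big(\nabla f\cdot\nabla w+(\gamma^2-|A|^2)fw\Big)=\lambda_n\int_{\partial\Sigma}fw-\int_{\Sigma^\circ}w\,d\mu. \tag{14}$$

*Proof.* Let $\omega_0\in\partial\Sigma$ and $a_0=a(\omega_0)$. At $\omega_0$, the normal $\nu$ is orthogonal to both $\omega_0$ and $\eta$. By (11), the functions associated with $a_0$ satisfy
$$z=z_n,\qquad\zeta=0,\qquad\nabla z=-\sqrt{1-z_n^2}\,\eta\qquad\text{at }\omega_0 .$$
By Lemma 7 and the uniqueness in (11), $f(\omega_0)=G(z_n)$, and $a_0$ is the only maximizer of $a\mapsto f_a(\omega_0)$. By (5),
$$\nabla f_{a_0}(\omega_0)=-G'(z_n)\sqrt{1-z_n^2}\;\eta=\lambda_nf(\omega_0)\,\eta .$$

Let $\omega_i\in\Sigma^\circ$ be points of differentiability of $f$ with $\omega_i\to\omega_0$, and let $a_i$ be a maximizer at $\omega_i$. Since $f-f_{a_i}$ has a minimum at $\omega_i$, we have $\nabla f(\omega_i)=\nabla f_{a_i}(\omega_i)$. Every limit point of $(a_i)$ is a maximizer at $\omega_0$, so $a_i\to a_0$. Therefore
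$$\nabla f(\omega_i)\to\lambda_nf(\omega_0)\,\eta(\omega_0). \tag{15}$$

Let $d$ be the distance to $\partial\Sigma$ in $\Sigma$. Test the equation $Lf=\mu$ with $w\min\{1,d/\varepsilon\}$ and let $\varepsilon\to0$. Since $\nabla d=-\eta$ on $\partial\Sigma$ and $w$ has compact support, (15) gives
$$\frac1\varepsilon\int_{\{d<\varepsilon\}}w\,\nabla f\cdot\nabla d\ \longrightarrow\ -\lambda_n\int_{\partial\Sigma}fw .$$
The remaining terms converge by dominated or monotone convergence. This gives (14). ∎

### 4.5 Rigidity

Take $w=\chi_j^2f$ in (14). Since $|\nabla(\chi_jf)|^2=\nabla f\cdot\nabla w+f^2|\nabla\chi_j|^2$, inequality (9) yields
$$0\le Q(\chi_jf)=\int_\Sigma f^2|\nabla\chi_j|^2-\int_{\Sigma^\circ}\chi_j^2f\,d\mu-\int_{\partial\Sigma}\big(\mathrm{II}(\nu,\nu)-\lambda_n\big)\chi_j^2f^2 .$$
The first integral tends to zero by (10), and the last is nonnegative. Since $f\ge\delta$, Fatou's lemma gives $\mu=0$. So $f$ is smooth in $\Sigma^\circ$ and solves $Lf=0$ there.

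*Each component is totally geodesic.* Let $\Sigma_0$ be a component of $\Sigma$. Choose an interior point of $\Sigma_0$ and a maximizer $a$ at that point. The function $f-f_a$ is nonnegative, vanishes at that point, and satisfies $L(f-f_a)\le0$. By the strong maximum principle, $f=f_a$ on $\Sigma_0$. Hence $Lf_a=0$, and Lemma 7 gives $A=0$ on $\Sigma_0$. So $\Sigma_0$ lies in a great $m$-sphere $\Pi$.

*Each component is a full section of $K$.* The set $V=\Pi\cap\operatorname{int}K$ is nonempty, open in $\Pi$ and convex, and its closure is $\Pi\cap K$. Since $\mathcal S$ is closed and $\mathcal H^{m-1}(\mathcal S)=0$, the set $V\setminus\mathcal S$ is connected. The set $\Sigma_0$ is closed in $K\setminus\mathcal S$, and $\Sigma_0\cap V$ is nonempty and open in $V$. Hence $V\setminus\mathcal S\subset\Sigma_0$, and so
$$\Sigma_0=(\Pi\cap K)\setminus\mathcal S .$$

*The body $K$ is a critical cap.* The boundary $\partial\Sigma_0=\partial V\setminus\mathcal S$ is nonempty and dense in $\partial V$. On it, $f_a=f=G(z_n)$. By Lemma 7, $\nu\cdot a=0$ and $\omega\cdot a=z_n$ there. Thus $a\in\Pi$ and $\partial V\subset\partial D_a$. Since $V\subset D_a$, it follows that $\Pi\cap K=\Pi\cap D_a$.

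In particular, $K$ contains two points $z_na\pm\sqrt{1-z_n^2}\,e$, where $e$ is a unit vector orthogonal to $a$. For any $a'\in\mathcal A$, adding the inequalities $\omega\cdot a'\ge z_n$ at these two points gives $a\cdot a'\ge1$. So $\mathcal A=\{a\}$. By (Bl), $\partial K\subset\partial D_a$, and therefore $K=D_a$. That is, $\Omega$ is a rotation of $\Omega_{\lambda_n}$.

*The cone is an axial half.* We have shown that each component of $\Sigma$ has the form $(\Pi\cap D_a)\setminus\mathcal S$, for a great sphere $\Pi$ through $a$. Two distinct discs $\Pi\cap D_a$ meet in a set of positive $\mathcal H^{m-1}$-measure, which cannot lie in $\mathcal S$. So $\Sigma$ has only one component. Hence $M$ is an axial hyperplane section, and $C$ is, up to a null set, one of the two halves that it bounds. This proves Theorem 2. ∎

## 5. End of the proof of Theorem 1

We proved (2) in Section 2, and both (a)⇒(b) and (1) in Section 3. The implication (b)⇒(c) is the second variation formula. The implication (b)⇒(d) holds because $E$ passes through $0$.

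**(d)⇒(a).** The boundary of $\overline{\Omega_\lambda}\cap\mathbb S^n$ has all principal curvatures equal to $\lambda$. If $\lambda>\lambda_n$, then Theorem 2 applies, and $\Omega_\lambda$ is not a rotation of $\Omega_{\lambda_n}$. So (d) fails.

**(c)⇒(a).** Let $z_0=\lambda/\sqrt{1+\lambda^2}$. As in Section 4.2, stability gives (9) on the totally geodesic disc $\Sigma=\overline{H_\lambda}\cap\mathbb S^n$, with $\mathrm{II}(\nu,\nu)=\lambda$. Take $v=G(z)$ with $z=\omega\cdot e_t$. Here $A=0$ and $\nu\cdot e_t=0$, so the computation (13) gives $Lv=0$. Integrating by parts,
$$0\le Q(v)=\Big(\sqrt{1-z_0^2}\;p(z_0)-\lambda\Big)\int_{\partial\Sigma}v^2=-\frac{\beta(z_0)}{\sqrt{1-z_0^2}}\int_{\partial\Sigma}v^2 .$$
So $\beta(z_0)\le0$, and (5) gives $\lambda\le\lambda_n$. ∎
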